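\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Gr}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Orb}{\mathbf O}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\begin{center}
{\bf\Large On the stratified Mukai flop of type $E_{6,II}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

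By work of Namikawa \cite{Na} and Fu \cite{Fu}, the projective symplectic
resolutions of a nilpotent orbit closure are connected by families of
stratified Mukai flops $T^*(G/P)\dashrightarrow T^*(G/Q)$ of types $A$, $D$,
$E_{6,I}$ and $E_{6,II}$. The first three types are resolved by blowing up
the $G$-orbits in increasing order. This is due to Markman \cite{Mar} in type
$A$ and to Chaput and Fu \cite[Theorem 1]{CF} in types $D$ and $E_{6,I}$.
Their resolution has three properties: the centers are smooth and the boundary
has normal crossings; the strata of the boundary are the $G$-orbits; and one
obtains the same variety from both sides of the flop.

Whether a similar result holds in type $E_{6,II}$ was left open in
\cite[Remark 1]{CF}. For this flop, Chaput \cite{Cha} gave a description by
pencils of skew forms in five variables, and Fu \cite{Fu} proved that the graph
is smooth. The general factorization theorems do not settle the question. Weak
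factorization \cite{AKMW} gives only a zigzag of blow-ups and blow-downs.
Strong factorization has recently been obtained for threefolds \cite{Oda} and,
in a weighted form, for toric varieties \cite{AP}, whereas we need ordinary
blow-ups in dimension $50$.

In this note we answer the question. Theorem \ref{main} constructs an explicit
variety which is obtained from each side of the flop of type $E_{6,II}$ by
equivariant blow-ups along smooth centers, and whose boundary has normal
crossings. Hence each of the flops connecting symplectic resolutions of a
nilpotent orbit closure has an equivariant strong factorization (Corollary
\ref{all}). Theorem \ref{strata} shows that the remaining property cannot be
achieved in type $E_{6,II}$: on no equivariant resolution with simple normal
crossing boundary are all the strata orbits.

Our starting points are Fu's graph and Chaput's pencils, and complete
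collineations play the same role as in \cite{Mar} and \cite{CF}. The new
difficulty is that the two sides lead to complete collineations with values in
two different vector bundles. Most of the work consists in passing from one
bundle to the other by elementary modifications.

\section{The resolution by blow-ups}

We work over $\C$. Let $G$ be the simply connected group of type $E_6$, let
$P,Q$ be the standard maximal parabolic subgroups attached to
$\alpha_3,\alpha_5$, and put $R=P\cap Q$. The varieties $T_P=T^*(G/P)$ and
$T_Q=T^*(G/Q)$ are small resolutions of the closure of the nilpotent orbit
$\Orb$ of type $A_2+2A_1$. We denote by $\mu:T_P\dashrightarrow T_Q$ the flop
and by $\sigma$ the diagram involution of $G$.

\begin{theo}\label{main}
There is a smooth $G$-variety $\widetilde T$ with equivariant morphisms
$f_P:\widetilde T\to T_P$ and $f_Q:\widetilde T\to T_Q$ such that:

(i) $f_Q=\mu\circ f_P$, and each of $f_P,f_Q$ is a composite of at most $62$
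blow-ups along smooth $G$-stable centers;

(ii) the complement of $\Orb$ in $\widetilde T$ is a simple normal crossing
divisor $\bigcup E_i$, and
$\Pic\widetilde T=\Pic(G/P)\oplus\bigoplus_i\mathbb Z[E_i]$;

(iii) $\sigma$ acts on $\widetilde T$ and exchanges the two sequences of
blow-ups.
\end{theo}

\begin{rem}
Centers are not required to be connected, and we do not claim that $62$ is
minimal.
\end{rem}

We first recall the graph of $\mu$. Grade $\g=\bigoplus\g_{ij}$ by the
coefficients of $\alpha_3$ and $\alpha_5$, and put
$\n=\bigoplus_{i,j\ge1}\g_{ij}$. By \cite[Theorem 6.1]{Fu}, the graph closure
is $Z=G\times^R\n$ with its natural projections to $T_P$ and $T_Q$. This is the
Jacobson--Morozov resolution of $\overline\Orb$, for the grading by $i+j$.

The Levi subgroup of $P$ has semisimple part $SL(A)\times SL(B)$, with
$\dim A=2$ and $\dim B=5$, and the abelianization of the nilradical $\fu(P)$ is
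$A\otimes\wedge^2B$. The group $R$ is the stabilizer in $P$ of a plane
$A'\subset B$, and $\n$ is the preimage of $A\otimes(A'\wedge B)$. With
$M=B/A'$ we get
\[
V:=\n/\g_{22}=\g_{11}\oplus\g_{12}\oplus\g_{21}
=(A\otimes A'\otimes M)\oplus A\oplus A'.
\]
Write $(x,y,y')$ for a point of $V$. The unipotent radical of $R$ fixes $x$ and
adds contractions of $x$ to $y$ and $y'$. By Schur's lemma, $\sigma$ acts on
$V$ by exchanging $(A,y)$ and $(A',y')$, up to scalars on the summands. The
open orbit is defined by $\Delta\ne0$, where $\Delta$ is the discriminant of
the quadratic form $\ell\mapsto\det x(\ell)$ on $M^*$.

A \emph{model} is a variety $W$ obtained from $V$ by blow-ups along smooth
$R$-stable centers. It defines a modification
$Z_W=G\times^R(\n\times_VW)$ of $Z$. Let $\K=\C(V)$. A \emph{lattice} on a
model is a locally free subsheaf of rank two of $A\otimes\K$ or
$A'\otimes\K$; the standard ones are again denoted by $A,A'$. For a lattice
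$\Lambda\subset A\otimes\K$, let $x(\Lambda)$ be the image of
$x:\Lambda^*\otimes M^*\to A'\otimes\K$, and symmetrically. Put
\[
\begin{array}{lll}
A^+=x(A')+\cO y,&A'_P=x(A^+),&A_P=x(A'_P),\\[2pt]
A'^+=x(A)+\cO y',&A_Q=x(A'^+),&A'_Q=x(A_Q),
\end{array}
\]
each sheaf being defined once the one to its left is a lattice. These sheaves
are $R$-stable, and $\sigma$ exchanges the two rows. For a subsheaf of $A$ or
$A'$, we denote by $\cont$ the ideal generated by the coordinates of its
sections.

\medskip
We use the following conventions. A divisor and its local equation have the
same name. Smoothness and normal crossings are checked on smooth covers, which
we call charts. Functions are \emph{free} if they are the coordinates on the
second factor of a chart which is open in $U\times\C^n$, where the smooth base
$U$ carries the exceptional divisors, with normal crossings.

The blow-up of independent coordinates $(z_1,\dots,z_n)$ has the chart
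$z_i=\tau z_i'$, $z'\ne0$. \emph{We then drop the primes.} So a letter denotes
the current strict transform unless otherwise stated, and $(z_1,\dots,z_n)=(1)$
after the blow-up. Similarly, let $\psi$ be a nowhere zero $2\times n$ matrix
with free entries. The blow-up of its rank one locus has the chart
$\psi=\varphi\psi'$, where $\varphi$ is an arbitrary nonzero $2\times2$ matrix
and $\psi'$ has rank two and free entries. The exceptional divisor is
$\det\varphi$, and the image of $\psi$ becomes locally free.

Finally, an ideal or Cartier divisor $D$ on a model defines a function
$\nu\mapsto\nu(D)$ on the divisorial valuations of $\K$ centered on $V$, and
$\sigma$ acts on such functions. Two elementary lemmas will be needed.

\begin{lemm}\label{insert}
Let $D_1,\dots,D_n$ be divisors and $\fa$ an ideal such that, locally, the
$D_k$ and generators of $\fa$ are independent coordinates. Blow up
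$(D_1,\fa),\dots,(D_n,\fa)$ in turn, with exceptional divisors
$E_1,\dots,E_n$. The result is the blow-up of all the original ideals
$(D_1\cdots D_k,\fa)$, which become $(E_1\cdots E_k)$.
\end{lemm}

\begin{proof}
After the first blow-up $(D_1,\fa)=(1)$, so the $k$-th ideal becomes
$E_1\cdot(D_2\cdots D_k,\fa)$. Conclude by induction.
\end{proof}

We call this \emph{inserting $\fa$ in $(D_1,\dots,D_n)$}. It depends on $\fa$
only through $(D_1\cdots D_n,\fa)$. Given $\nu$, lay intervals of the original
lengths $\nu(D_k)$ end to end, starting from $0$. Then $\nu(E_k)$ is the length
of the part of the $k$-th interval below $\nu(\fa)$, and the new $\nu(D_k)$ is
the length of the rest.

\begin{lemm}\label{sym}
If $\sigma$ permutes the functions defined by the exceptional divisors of a
model $W$, then $\sigma$ lifts to an automorphism of $W$.
\end{lemm}

\begin{proof}
The model is the blow-up of an ideal $I$ with $I\cO_W=\cO(-F)$, where $F$ is a
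combination of the exceptional divisors. The ideal $\sigma^*I$ has the same
order at every $\nu$ as another such combination $F'$. Since $W$ is normal,
$(\sigma^*I)\cO_W=\cO(-F')$. So $\sigma$ lifts to a morphism $W\to W$, which is
an involution.
\end{proof}

\noindent{\bf Proof of the theorem.}
There are three steps. We first build a model on which the six sheaves above
are lattices. We then show that, after passing to complete collineations, this
construction can be started from $T_P$. Finally we make the result symmetric.

\medskip\noindent
\emph{Step 1: the lattices.}
Blow up $V$ along $(x,y)$, with exceptional divisor $a$. Then blow up three
rank one loci so that $A^+$, $A'_P$, $A_P$ become lattices, with exceptional
divisors $b,d',d$ respectively. Each time the matrix is nowhere zero and has
free entries. The inclusions $A^+\subset A$ and $A_P\subset A^+$ are
$a\varphi_b$ and $\varphi_d$, for nonzero matrices $\varphi_b,\varphi_d$ of
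determinants $b,d$. Near a zero of their product, suitable frames give
\[
\varphi_b=\begin{pmatrix}b&0\\ \delta&1\end{pmatrix},\qquad
\varphi_d=\begin{pmatrix}1&0\\0&d\end{pmatrix},\qquad
\varphi_b\varphi_d=\begin{pmatrix}b&0\\ \delta&d\end{pmatrix},
\]
with $b,d,\delta$ independent. Blow up this zero locus, with exceptional
divisor $s$, and call the result $X_0$.

On $X_0$ put $\Lambda=(as)^{-1}A_P$ and $\Lambda'=asA'_P$. For suitable frames
$(e_0,e_1)$, $(e'_0,e'_1)$ of these lattices and suitable frames of $A,A'$, the
inclusions are $\diag(1,bd)$ and $as\diag(1,d')$. Write
$x=\sum e_i\otimes e'_j\otimes x_{ij}$. The coordinates of the $x_{ij}\in M$
and the coordinates $y'_0,y'_1$ of $y'\in A'$ are free.

We have $x(\Lambda)=\Lambda'$ and $x(\Lambda')=\Lambda$. A linear space of
singular $2\times2$ matrices has a common kernel or a common image. Hence,
locally, $M^*$ has a basis $\ell_1,\ell_2,\ell_3$ such that
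$f=(f_{ij})=x(\ell_1):\Lambda^*\to\Lambda'$ is invertible. We use $f$ to
identify $\Lambda\otimes\Lambda'$ with $\End\Lambda'$, and we start with the
frame $g_i=f(e_i^*)$ of $\Lambda'$.

We shall modify $(\Lambda,\Lambda')$ while keeping the following shape, in
which $t=1$ at first:
\begin{equation}\label{shape}
A_P\otimes A'_P=\End\gen{g_0,t^{-1}g_1},\qquad
x(\ell_j)f^{-1}=\begin{pmatrix}p_j&tq'_j\\ q_j&p_j+h_j\end{pmatrix}\quad(j=2,3).
\end{equation}
Here $(g_0,g_1)$ is a frame of $\Lambda'$, and the four row vectors
$p,q,q',h\in\C^2$ are free over a base $U$ which includes $f$ and $y'$.

A \emph{move} is a blow-up with center $(J;q)$, where $J$ defines a smooth
subvariety of $U$ which has normal crossings with the exceptional divisors and
is transversal to all strata of the divisor $t$. If $\tau$ is the new
exceptional divisor, we replace $\Lambda'$ by $\gen{g_0,\tau g_1}$ and
$\Lambda^*$ by its preimage under $f$. Then (\ref{shape}) holds again, with
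$q/\tau$ and $t\tau$ in place of $q$ and $t$.

On $X_0$, the ideal $(q)$ is generated by the $2\times2$ minors of
$(x_{00},x_{01})$. Along $d=0$ the map $\Lambda\to A$ has the same kernel as
$\varphi_d$, so the equality $x(A^+)=A'_P$ shows that $x_{00},x_{01}$ are
independent there. Thus $(q,d)=(1)$.

Define $X_1,\dots,X_9$ by the following blow-ups. The five whose centers
involve $q$ are moves.
\[
\begin{array}{c|c|c@{\qquad\qquad}c|c|c}
 &\text{center}&\text{divisor}& &\text{center}&\text{divisor}\\ \hline
X_1&(a,y'_0,y'_1)&c & X_6&(d';q)&t_3\\
X_2&(s,y'_0,y'_1)&a'& X_7&(s;q)&t_4\\
X_3&(b,d',y'_0,y'_1,f_{00};q)&t_1& X_8&(a;q)&t_5\\
X_4&(d',y'_1)&b'& X_9&(d',t_2)&t_6\\
X_5&(b,z_1;q)&t_2& & &
\end{array}
\]
We now define $z_1$ and the frames used, and describe the centers
intrinsically. This will show that they are globally defined and $R$-stable.

The first two blow-ups insert $y'$ in $(a,s)$, and
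$(as,y'_0,y'_1)=(as)+\cont A'^+$ on $X_0$. On $X_2$ we have
$(as,y'_0,y'_1)=(1)$, so
\[
\cont A'^+=ca'\,(y'_0,\ y'_1,\ x_{00},\ d'x_{01},\ bd\,x_{10},\ bdd'x_{11}).
\]
Now $(x_{00})=(f_{00},q)$, and $f_{01},f_{10},d$ are units where $x_{00}=0$. So
the ideal in parentheses is the third center. After this move we use the frames
$(e_0,e_1/t_1)$ and $(t_1e'_0,e'_1)$, in which $g_0=(f_{00},f_{01})$ and
$g_1=(f_{10},t_1f_{11})$. The fourth center is the locus in $d'=0$ where the
image in $A'$ of $(ca't_1)^{-1}A'^+$ lies in that of $(ca't_1as)^{-1}\Lambda'$.
On $X_4$ we have $\cont A'^+=(ca't_1)$ and
\begin{equation}\label{four}
\begin{gathered}
\Lambda\to A:\ \diag(1,bd),\qquad
\Lambda'\to A':\ ca't_1\,as\diag(1,b'd'),\\
y'=ca't_1\,(y'_0,\ b'y'_1).
\end{gathered}
\end{equation}

Put $\kappa=asd'$ and $z=\kappa y'=d'y'_0e'_0+y'_1e'_1\in\Lambda'$. Then
$\kappa$ and $z$ have no common zero. Indeed, if $z=0$ then $y'_1=0$, so $d'$
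is a unit and $y'_0=0$, so $a$ and $s$ are units. Write $z=z_0g_0+z_1g_1$. Up
to a unit,
\begin{equation}\label{z1}
z_1=f_{00}y'_1-f_{01}d'y'_0 .
\end{equation}
The derivatives of this expression in the free variables $f_{00},y'_0,y'_1$ do
not vanish together, because $(d',y'_1)=(f_{00},f_{01})=(1)$. So the fifth
blow-up is a move. Since $x(A)=\cO g_0+(q,bd)g_1$ and $(q,d)=(1)$, its ideal is
the annihilator of $\Lambda'/(x(A)+\kappa A'^+)$. On $X_5$ the new lattice is
$\Lambda'=x(A)+\cO z$, and $A'^+=\Lambda'+\cO\kappa^{-1}z$ is a lattice.

We claim that $z_0$ is a unit wherever $\kappa=t_1t_2=0$. If $t_2=0$, this
holds because the old $z_1$ vanishes and $z\neq0$. If $t_1=0$, then $a,s$ are
units, so $d'=0$. On $X_4$ the vectors $z$ and $g_1$ are then nonzero multiples
of $e'_1$ and $e'_0$, which proves the claim.

Consequently, near $\kappa=0$, we may take $g_0=z$ in (\ref{shape}). We keep
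$g_1$ where $t=0$, and complete $z$ to any frame elsewhere. This changes
$p,q,q',h$ by an invertible linear map over $U$. The last three moves use this
frame. We have $A'^+=\gen{\kappa^{-1}g_0,g_1}$, hence
$\Lambda/x(A'^+)\simeq\cO/(\kappa,q)$. So $(\kappa,q)$ is intrinsic, and these
moves insert $q$ in $(d',s,a)$. If $\Lambda_5,\Lambda'_5$ are the lattices of
$X_5$, then on $X_8$
\begin{equation}\label{Qlattices}
\Lambda_5/A_Q\simeq\cO/(t_3t_4t_5),\qquad
A'_Q=\Lambda'_5+\cO(t_3t_4t_5)^{-1}z=\Lambda'_5+\cO\,asd'y'.
\end{equation}
In particular $A_Q,A'_Q$ are lattices, and
$\Lambda\otimes\Lambda'=A_Q\otimes A'_Q$ on $X_8$.

Let us compute $\cont A'_Q$ on $X_8$. By (\ref{four}),
$\cont\Lambda'_5=ca't_1\mathfrak b$, where
$\mathfrak b=ast_4t_5(f_{00},b'd't_3f_{01},t_2)$. Since
$A'^+=\Lambda'_5+\cO y'$, we have $\mathfrak b+(y'_0,b'y'_1)=(1)$. Hence
$\cont A'_Q=ca't_1(\mathfrak b+(asd'))$. Along $d'=0$ the functions $t_4,t_5$
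and $y'_1$ are units, and (\ref{z1}) gives $f_{00}\in(d',t_2)$. Therefore
$\cont A'_Q=ca't_1as\,(d',t_2)$, which explains the last center.

Write $\det_0=\det/\cont^2$. Following the substitutions and using (\ref{four})
and (\ref{Qlattices}), we find on $X_9$:
\[
\begin{array}{r@{\;=\;}l@{\qquad\quad}r@{\;=\;}l}
\cont A^+&ca\,t_5&\cont A'^+&ca't_1\\
\cont A_P&caa's\,t_4t_5&\cont A'_Q&caa's\,t_1t_6\\
\det_0A^+&a'sb\,t_1t_2t_4t_6&\det_0A'^+&asb'\,t_2t_4t_5t_6\\
\det_0A_P&bd\,t_1t_2t_6&\det_0A'_Q&b'd'\,t_2t_4t_5\\
\det A'_P&b'd'\,t_1t_3t_6&\det A_Q&bd\,t_3t_4t_5 .
\end{array}
\]
As functions on valuations, the two columns are exchanged by $\sigma$. The
order of the blow-ups shows that $at_5$ does not meet $a't_1$, that $st_4$ does
not meet $t_1$, that $t_5$ does not meet $s$, and that $t_4t_5$ does not meet
$t_6$. So the four sums of a content on the left and a content on the right are
$(c)$, $(ca)$, $(ca')$ and $(caa's)$. It follows that $\sigma$ fixes $c,s$ and
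exchanges $a\leftrightarrow a'$, $t_1\leftrightarrow t_5$,
$t_4\leftrightarrow t_6$.

The last three rows then give $bt_2\leftrightarrow b't_2$,
$d\leftrightarrow d'$ and $b't_3\leftrightarrow bt_3$, so $t_2/t_3$ is fixed.
Put $N_P=A_P\otimes A'_P$ and $N_Q=A_Q\otimes A'_Q$. By (\ref{shape}), the
quotient of either by $N_P\cap N_Q$ is $\cO/(t)$, where $t=t_1\cdots t_6$. So
$t$ is fixed, hence so is $t_2t_3$. To sum up, on $X_9$,
\begin{equation}\label{sigma}
\sigma\ \text{ fixes }\ c,s,t_2,t_3\ \text{ and exchanges }\
a\leftrightarrow a',\ b\leftrightarrow b',\ d\leftrightarrow d',\
t_1\leftrightarrow t_5,\ t_4\leftrightarrow t_6 .
\end{equation}

\medskip\noindent
\emph{Step 2: complete collineations.}
Let $X$ be one of $X_0,\dots,X_8$, with $t=t_1\cdots t_n$. Let $X^\sharp$ be
the blow-up of $X$ along all the ideals of $2\times2$ and $3\times3$ minors of
the maps $x:M^*\to N_P\cap(\Lambda\otimes\Lambda')$, where $(\Lambda,\Lambda')$
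runs over the $n+1$ pairs met so far. By (\ref{shape}) these ideals are
\[
I_2(\theta)=(\theta q,\ q',\ h),\qquad
I_3(\theta)=(\theta\,q\wedge q',\ \theta\,q\wedge h,\ q'\wedge h),
\]
for $\theta=1,\ t_n,\ t_nt_{n-1},\ \dots,\ t$.

The blow-up $\widehat X$ of $I_2(1)$ and $I_3(1)$ is a model. It has charts in
which the matrix with rows $q,q',h$ equals $r_1\,m\diag(1,r_2)\,\gamma$. Here
$r_1,r_2$ are the exceptional divisors, $\gamma\in GL_2$, and $m=(m_{ij})$ is a
$3\times2$ matrix of rank two with free entries and rows $m_1,m_2,m_3$. Put
\[
\begin{gathered}
u=m_2\wedge m_3,\qquad u'=m_1\wedge m_3,\qquad w=m_1\wedge m_2,\\
\fv=(m_{21},m_{31},r_2),\qquad \fv'=(m_{11},m_{31},r_2).
\end{gathered}
\]
Since $m$ has rank two,
\begin{equation}\label{minors}
I_2(\theta)=r_1\,(\theta,\fv),\qquad I_3(\theta)=r_1^2r_2\,(\theta,u).
\end{equation}
For the same reason $u,u',w$ are independent coordinates without common zero,
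and $\fv+\fv'=(1)$. Near a zero of $\fv$ we have $m_{11}\ne0$ and
$(m_{22},m_{32})\ne0$. Thus $\fv=(u,v,r_2)$, where $v$ is $m_{21}$ or $m_{31}$,
and $u,u',w,v$ are independent. Likewise $\fv'=(u',v',r_2)$ near its zeros.

By (\ref{minors}) and Lemma \ref{insert}, $X^\sharp$ is obtained from
$\widehat X$ by inserting $u$ in $(t_n,\dots,t_1)$, and then $(v,r_2)$ in the
list of new exceptional divisors. In particular it is a model.

Lemmas \ref{pencils} and \ref{move}, proved below, state that
$Z_{X_0^\sharp}\to T_P$ is a composite of eight equivariant blow-ups with
smooth centers, and that $X_i^\sharp\to X_{i-1}^\sharp$ is a composite of three
when $X_i\to X_{i-1}$ is a move. For $i=1,2,4$ the center comes from $U$ and is
transversal to the strata of $t$, so $X_i^\sharp\to X_{i-1}^\sharp$ is the
blow-up of its smooth preimage. Hence $Z_{X_8^\sharp}\to T_P$ is a composite of
$8+15+3=26$ such blow-ups.

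\medskip\noindent
\emph{Step 3: symmetry and normal crossings.}
Fix a valuation $\nu$, and lay the intervals given by $t_5,\dots,t_1$ on $X_8$
end to end. Give the label $2$ to the points below $\nu(\fv)$, the label $1$ to
those between $\nu(\fv)$ and $\nu(u)$, and the label $0$ to the others. On
$X_8^\sharp$, the divisor $t_k$ splits into three divisors $t_k^{(i)}$, whose
orders are the lengths of the parts of its interval with label $i$. We make
three further insertions. They are allowed by the independence statements of
Step 2.

First insert $d'$ in $(t_2^{(0)},t_2^{(1)},t_2^{(2)})$, with exceptional
divisors $t_6^{(0)},t_6^{(1)},t_6^{(2)}$. This cuts off the right end of the
interval of $t_2$. The result dominates $X_9$, and the description above now
holds for the six divisors $t_k$ of $X_9$, taken in the order
\begin{equation}\label{orderP}
(t_5,t_4,t_3,t_2,t_6,t_1).
\end{equation}
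By (\ref{sigma}), the image of this order under $\sigma$ is
\begin{equation}\label{orderQ}
(t_1,t_6,t_3,t_2,t_4,t_5).
\end{equation}
Next insert $u'$ in the eighteen divisors $t_k^{(i)}$, with $k$ in the order
(\ref{orderQ}) and $i=0,1,2$ for each $k$. Finally insert $(v',r_2)$ in the new
exceptional divisors, in the same order. The six with $i=2$ do not meet the
zeros of $\fv'$, so we have used $3+18+12=33$ blow-ups. Call the result $W_0$.
The centers are intrinsic, because $(t,\fv')$ and $(t,u')$ are given by the
minors of $x:M^*\to N_Q$, just as $(t,\fv)$ and $(t,u)$ are given in
(\ref{minors}) by those of $x:M^*\to N_P$.

Each interval now carries two labellings. The first is $2,1,0$ from the left,
and is determined by $(t,\fv)$, $(t,u)$ and (\ref{orderP}). The second is
$2,1,0$ from the right, and is determined in the same way by $(t,\fv')$,
$(t,u')$ and (\ref{orderQ}). On $W_0$ we have $t_k=\prod_{i,j}t_k^{ij}$, where
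$\nu(t_k^{ij})$ is the length of the part with labels $(i,j)$, and $t_k^{22}$
is empty.

Since $\sigma$ exchanges $N_P$ and $N_Q$, it exchanges these two sets of data.
So it sends $t_k^{ij}$ to $t_l^{ji}$, where $t_l=\sigma(t_k)$. It also fixes
the divisors $r_1,r_2$ of $\widehat X_8$, which are defined by the minors of
$x:M^*\to N_P\cap N_Q$. On $W_0$ the first is unchanged, and the second is
divided by the $t_k^{ij}$ with $i=2$ or $j=2$. The remaining exceptional
divisors are pulled back from $X_9$. By (\ref{sigma}) and Lemma \ref{sym},
$\sigma$ acts on $W_0$.

The exceptional divisors of $W_0$ have normal crossings, and it remains to
treat $\Delta$. Up to exceptional factors, $\Delta$ is the discriminant of the
binary form $h^2+4tqq'$, hence equals $uu'-tw^2$ on $\widehat X_8$. On $W_0$ it
becomes, again up to exceptional factors,
\[
\rho_+-w^2\rho_-,\qquad\text{where}\quad
\rho_+=uu'\prod_k\prod_{i,j\ge1}t_k^{ij},\qquad \rho_-=\prod_kt_k^{00}.
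\]
Suppose that $\nu(t_k^{00})>0$. The description by intervals shows that the
strict transforms $u,u'$ have order zero. It also shows that
$\nu(t_l^{ij})>0$ with $i,j\ge1$ is possible only if $t_l$ strictly precedes
$t_k$ in both (\ref{orderP}) and (\ref{orderQ}), that is, if $(l,k)=(3,2)$.

So insert $t_2^{00}$ in $(t_3^{11},t_3^{21},t_3^{12})$, and call the result
$W$. The first center is $\sigma$-stable, and the other two are disjoint and
exchanged by $\sigma$. Thus $\sigma$ acts on $W$. After removing the new
exceptional factors, $\rho_+$ and $\rho_-$ have no common zero, so $\rho_-$ is
a unit along $\rho_+=w^2\rho_-$. Where $w\ne0$, this equation has nonzero
derivative in $w$. Where $w=0$, one of the original $u,u'$ is a unit, so
$\rho_+$ is a unit times the strict transform of the other, and the derivative
in that coordinate is nonzero. Hence the strict transform of $\Delta$ is smooth
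and transversal to all exceptional strata.

Put $\widetilde T=Z_W$. It dominates $Z$, it is obtained from $T_P$ by
$26+33+3=62$ equivariant blow-ups with smooth centers, and its boundary has
simple normal crossings. Applying $\sigma$ gives the sequence over $T_Q$. Since
$\Orb$ has complement of codimension at least two in $T_P$, the boundary
components are exactly the exceptional divisors of $f_P$, which gives the
Picard group. \qed

\medskip
It remains to prove the two lemmas used in Step 2.

\begin{lemm}\label{pencils}
The morphism $Z_{X_0^\sharp}\to T_P$ is a composite of eight blow-ups along
smooth $G$-stable centers.
\end{lemm}

\begin{proof}
Let $Y$ be the model with exceptional divisors $a,b,d'$, and let $Y^\sharp$ be
its blow-up along the ideals of $2\times2$ and $3\times3$ minors of
$x:M^*\to A^+\otimes A'_P$. On the center which produces $d$, this map has rank
exactly two. Near this center, $Y^\sharp\to Y$ is therefore the blow-up of a
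smooth subvariety containing it, and its preimage is smooth. Replacing $A^+$ by
$A_P$ keeps the first ideal of minors and divides the second by $d$. The center
which produces $s$ is independent of $x$. So $X_0^\sharp\to Y^\sharp$ consists
of two blow-ups with smooth centers, and we must obtain $Z_{Y^\sharp}$ from
$T_P$ by six.

Blow up the loci in $T_P$ where the component $\omega\in A\otimes\wedge^2B$ has
rank zero, then rank one, as a $2\times10$ matrix. Each fiber over $G/P$ now
maps smoothly to the variety of pencils $\Gr=Gr(2,\wedge^2B)$. The blow-ups
$a,b$ of $Z$ give the pull-back of the birational morphism
\[
\widetilde\Gr=\{(\Pi,A')\in\Gr\times Gr(2,B)\mid\Pi\subset A'\wedge B\}
\longrightarrow\Gr .
\]
The three remaining blow-ups in $Z_{Y^\sharp}$ are pulled back from
$\widetilde\Gr$. They give a smooth projective variety $\Gr^\sharp$ of Picard
number at least $5$. We shall make four $GL(B)$-equivariant blow-ups of $\Gr$,
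with smooth irreducible centers, after which the map to $\Gr^\sharp$ is a
morphism. Its source has Picard number $5$, so it will be an isomorphism.

Let $F\subset\Gr$ be the closed orbit, consisting of the pencils of
decomposable bivectors. We first work over $\Gr\setminus F$. Here we have
charts
\[
\omega_1=e_1\wedge e_2+e_3\wedge e_4,\qquad \omega_2=v\wedge e_5+\eta,
\]
with $v\in B_4=\gen{e_1,\dots,e_4}$ and $\eta\in\wedge^2B_4$ free. The pencils
supported on a hyperplane form the irreducible locus $v=0$. Blow it up. Using
$Sp_4$ we may take $v=re_1$, where $r$ is the exceptional divisor. After
subtracting a multiple of $\omega_1$,
\[
\omega_2=e_1\wedge(re_5+v')+e_2\wedge w,\qquad v'\in\gen{e_2,e_3,e_4},\quad
w\in\gen{e_3,e_4}.
\]
For $r\ne0$ the pencil contains a decomposable bivector if and only if $w=0$.
So $w=0$ is the strict transform of an irreducible invariant subvariety. Blow
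it up, and take $w=\delta e_3$ using $SL_2$. Now $A'=\gen{e_1,e_3}$ defines a
morphism to $\widetilde\Gr$. The four components of $x$ in $M$ are
$e_2$, $e_4$, $re_5+v'$ and $-\delta e_2$. Hence
\begin{equation}\label{offF}
x(A^+)=A',\quad\text{and the two ideals of minors of $x$ are $(1)$ and $(r)$.}
\end{equation}

Now consider $F$. Write $B=\C e\oplus B_4$. A pencil $e\wedge\beta+\theta$,
with $\beta\in\C^2\otimes B_4$ of rank two and
$\theta\in\C^2\otimes\wedge^2B_4$, lies in $F$ if and only if $\theta$ lies in
the four-dimensional space $B_4\wedge\beta$. Letting the decomposition of $B$
vary, we see that the blow-up of $F$ is covered by the chart
\[
\omega=e\wedge\beta+\varepsilon\theta,\qquad\theta\notin B_4\wedge\beta,
\]
where $\varepsilon$ is the exceptional divisor and $\beta,\theta$ are free. The
bundle $\bar B=\gen{e/\varepsilon,B_4}$ is intrinsic, since $e$ spans the
common factor of the pencil along $\varepsilon=0$. The pencil
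$\bar\omega=\omega/\varepsilon$ in $\wedge^2\bar B$ has free coordinates and
avoids $F$. So the two preceding blow-ups, applied to $\bar\omega$, have smooth
irreducible centers. They give $\bar A'\subset\bar B$,
$\bar M=\bar B/\bar A'$ and a tensor $\bar x$ satisfying (\ref{offF}).

The fourth center is $\{\varepsilon=0,\ \bar A'\subset B_4\}$. By equivariance,
the map $(\varepsilon,\bar A')$ from the chart to $\C\times Gr(2,5)$ is the
restriction to an open set of a fibration with smooth irreducible fibers. So
this center is smooth and irreducible. Blow it up, with exceptional divisor
$\tau$, and write $\varepsilon=\tau\tau'$.

The image of $\bar A'$ in $\bar B/B=\cO/(\varepsilon)$ is now generated by
$\tau$. Put $A'=\bar A'\cap B$ and $M=B/A'$. Then
$\bar A'/A'\simeq\cO/(\tau')$ and $\bar M/M\simeq\cO/(\tau)$. So $A'$ and $M$
are locally free, and we have a morphism to $\widetilde\Gr$. In
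$A^+\otimes\tau'\bar A'\otimes M$, the three components of
$x=\tau\tau'\bar x$ along an adapted frame of $M$ are
$\bar x_1,\ \tau\bar x_2,\ \tau\bar x_3$. Where $\tau=0$, the matrix
$\bar x_1=\pm\beta$ has rank two. With (\ref{offF}), this shows that
$x(A^+)=\tau'\bar A'$ and that the two ideals of minors are $(\tau)$ and
$(\tau^2r)$. Hence the morphism lifts to $\Gr^\sharp$.
\end{proof}

\begin{lemm}\label{move}
If $X'\to X$ is one of the five moves, then $X'^\sharp\to X^\sharp$ is a
composite of three blow-ups along smooth $R$-stable centers.
\end{lemm}

\begin{proof}
Let $(J;q)$ be the center and $\tau$ the exceptional divisor. To pass from
$X^\sharp$ to $X'^\sharp$ we must make invertible the ideal $(J,q)$, and the
ideals $I_2(1),I_3(1)$ with $q/\tau$ in place of $q$. Multiply the last two by
$\tau$ and divide them by $r_1$ and $r_1^2r_2$ respectively. Since
$(w,u')=(m_{11},m_{12})$, the three ideals become the pull-backs of
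\[
K_1=J+r_1K_2,\qquad K_2=(J,\ m_{11},\ r_2m_{12}),\qquad K_3=(J,\ m_{11},\ m_{12}).
\]
On $\widehat X$, blowing up $K_3,K_2,K_1$ in this order amounts to blowing up
the smooth centers
\[
(J,m_{11},m_{12}),\qquad(J,m_{11},r_2),\qquad(J,r_1).
\]
These are the strict transforms of the three pieces of the preimage of the
center of the move. The pieces are distinguished by their position relative to
$r_1$ and $r_2$, so they are globally defined and $R$-stable.

The morphism $X^\sharp\to\widehat X$ blows up monomial ideals in the
coordinates $t_k,u,v,r_2$. It is an isomorphism near the first center, where
$u$ is a unit. Near the second center $\fv=(1)$, so it involves only the $t_k$
and $u$, which are independent of the equations of that center. The equations
of the third center are independent of the $t_k$ and $u$, and also of $v,r_2$
near the zeros of $\fv$. Thus at each stage both the variety and the center are
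smooth over the space of the relevant coordinates. After base change to
$X^\sharp$ we therefore still have three blow-ups with smooth centers.
\end{proof}

By \cite[Theorem 4.1 and Proposition 4.4]{Na}, any two projective symplectic
resolutions of a nilpotent orbit closure in a simple Lie algebra $\Lie(G')$ are
joined by a chain of flops $T^*(G'/P_1)\dashrightarrow T^*(G'/P_2)$ of the
following kind. The groups $P_1,P_2$ lie in a parabolic subgroup $\bar P$ with
Levi quotient $L$, and the flag varieties $\bar P/P_1$, $\bar P/P_2$ define a
stratified Mukai flop for a simple factor of $L$.

\begin{coro}\label{all}
The two sides of every such flop have a common resolution which is obtained
from each of them by $G'$-equivariant blow-ups along smooth centers.
\end{coro}

\begin{proof}
We have
$T^*(G'/P_i)=G'\times^{\bar P}\bigl(\Lie\bar P\times_{\Lie L}T^*(\bar P/P_i)\bigr)$,
and $\Lie\bar P\to\Lie L$ is smooth and equivariant. So it suffices to treat a
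stratified Mukai flop. Apply \cite[Theorem 1]{CF} in types $A$, $D$, $E_{6,I}$,
and Theorem \ref{main} in type $E_{6,II}$.
\end{proof}

\begin{rem}
The corollary treats one flop at a time. We do not know whether the two ends of
an arbitrary chain of such flops have a common resolution of this kind.
\end{rem}

\section{Orbits and strata}

We return to type $E_{6,II}$. The \emph{strata} of a simple normal crossing
divisor are the connected components of the sets of points lying on exactly a
given collection of its components. The next theorem shows that the analogue of
\cite[Theorem 1(ii)]{CF} fails for every choice of resolution, whether or not
it is obtained by blow-ups.

\begin{theo}\label{strata}
Let $W\to\overline\Orb$ be a proper birational $G$-equivariant morphism, with
$W$ smooth and $W\setminus\Orb$ a simple normal crossing divisor. Then some
stratum is not a single $G$-orbit.
\end{theo}

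\begin{proof}
Suppose that all strata are orbits. We shall find an orbit of a Levi subgroup
whose fundamental group is both abelian and nonabelian. As in \cite{RY}, we use
the fact that stabilizers act through characters on the directions normal to a
stratum.

Identify $A'$ with $A$ and $M^*$ with $S^2A$. The inclusion
$S^2A\subset A\otimes A$ is an element $e\in\g_{11}\cap\Orb$, fixed by the
diagonal $SL_2$. Let $\Gamma\subset SL_2$ be the quaternion group of order $8$.
It acts diagonally on $M^*$ in a basis which is orthonormal for
$\det e(\ell)$. The commutator $-1$ of its two generators is nontrivial in $G$.

The stabilizer $H$ of $e$ lies in $R$. Let $H_1$ be the kernel of
$H\to PGL(M)$. An element of $SL(A)\times SL(A')$ which is scalar on $S^2A$ is
central. So the identity component $H_1^\circ$ is solvable, and its maximal
torus is a one-dimensional torus $T_1$ in the center of the Levi subgroup of
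$R$.

Let $\lambda$ be the product of a diagonal one-parameter subgroup of $SL(M)$
with distinct weights and a high power of the grading cocharacter. It commutes
with $\Gamma T_1$, and $\gamma(\zeta)=\lambda(\zeta)e$ tends to $0$ with
$\zeta$. Let $w$ be the limit of $\gamma$ in $W$. Choose a Levi subgroup $L$ of
the stabilizer $G_w$ which contains $\Gamma T_1$. Let $K\subset L$ be the
kernel of the action on the normal space to $Gw$. As $Gw$ is a stratum, this
space is a sum of characters, so $L/K$ is diagonalizable.

\smallskip
\emph{We claim that $\Gamma\subset K$ and $K^\circ=T_1$.} Choose an $L$-stable
formal slice $\Sigma$ to $Gw$ at $w$, and an $L$-stable complement
$\mathfrak m$ to $\Lie G_w$ in $\g$. Semi-invariant local equations of the
boundary components give coordinates on $\Sigma$, so $K$ acts trivially on
$\Sigma$. The map $(\xi,s)\mapsto\exp(\xi)s$ is an $L$-equivariant isomorphism
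from the formal neighborhood of $(0,w)$ in $\mathfrak m\times\Sigma$ to that of
$w$ in $W$. Write accordingly $\gamma(\zeta)=g(\zeta)s(\zeta)$, with
$g\in G(\C[[\zeta]])$. The group $\Gamma T_1$ fixes $\gamma$, hence
$s(\zeta)$. All coordinates of $s(\zeta)$ are nonzero, so $\Gamma T_1\subset K$.

Conversely, $gKg^{-1}$ fixes $\gamma$. It therefore lies in
$\lambda H\lambda^{-1}$ over $\C((\zeta))$, and in $R$ over $\C[[\zeta]]$. Its
image in $PGL(M)$ preserves the conic $\det\gamma(\ell)$, whose matrix $D$ is
diagonal with entries of distinct orders. If $k\in GL_3(\C[[\zeta]])$ satisfies
${}^tkDk=cD$, then $c$ is a unit and $DkD^{-1}=c\,{}^tk^{-1}$ is integral. So
modulo $\zeta$ the matrix $k$ is triangular, and its diagonal entries have
square $c$. The image of the connected reductive group $K^\circ$ in $PGL(M)$ is
thus trivial modulo $\zeta$. By rigidity of representations of reductive
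groups, it is trivial. Hence $K^\circ$ embeds in $H_1^\circ$ over
$\C((\zeta))$, and the claim follows.

Consequently $S=L^\circ$ is a torus. The finite group $\Gamma$ acts trivially
on $\Lie T_1$ and on $\Lie S/\Lie T_1=\Lie(L/K)$. So it lies in the centralizer
$C$ of $S$ in $G$, which is a connected reductive group.

\smallskip
\emph{The group $\pi_1(Cw)$ is not abelian.} The universal cover of $C$ is
$C'\times\Lie Z(C)$, with $C'$ semisimple, and $\pi_1(Cw)$ is the component
group of the preimage of $C_w$. We have $C_w^\circ=S\times U$ with $U$
unipotent. So the identity component of this preimage is $U\times\Lie S$, which
is torsion free. Lift the two generators of $\Gamma$. The commutator of the
lifts lies in $C'$ and maps to $-1$, so it is a nontrivial element of finite
order. It is therefore nontrivial in the component group.

\smallskip
\emph{The group $\pi_1(Cw)$ is abelian.} The closure of the stratum $Gw$ is
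smooth, and it is complete because it lies over $0$. Let $Y$ be the component
through $w$ of its $S$-fixed locus. Then $Y$ is smooth and complete. The
components of $(Gw)^S$ are $C$-orbits, so $Y\cap Gw=Cw$. Taking
$S$-semi-invariant local coordinates, we see that $Y\setminus Cw$ is a simple
normal crossing divisor.

Since $W$ has finitely many orbits, a maximal torus of $C$, which is maximal in
$G$, has finitely many fixed points in $Y$. By \cite{BB}, a general
one-parameter subgroup of this torus has an open attracting cell in $Y$,
equivariantly isomorphic to a vector space with positive weights. The boundary
components which meet the cell pass through its origin. They are defined by
homogeneous polynomials with independent linear parts, and these are part of a
system of coordinates on the cell. Hence $Cw$ has a dense Zariski open subset
isomorphic to $(\C^*)^i\times\C^j$, whose fundamental group surjects onto
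$\pi_1(Cw)$. This is the desired contradiction.
\end{proof}

\end{document}
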